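# Wide-angle photoluminescence as a hologram of vortices and phase coherence in a trapped exciton condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The angular profile of photoluminescence (PL) has been proposed as a probe of exciton condensation, with its nodes serving as images of vortices. We show that the nodes cannot play this role in general, but the wings of the profile can. A generic small cluster of three or more phase vortices produces a regular polygon of nodes, whatever its shape, and thermal fluctuations remove every node. At wide angles, however, each vortex radiates as a point source and the rim of the cloud supplies a reference wave. We derive the resulting fringe pattern at any temperature and invert it by an explicit filter, which needs no knowledge of the density or the temperature. For a given trap and temperature, we prove that the profile determines the positions and charges of any number of vortices, up to one unavoidable twin. The fastest fringe measures the one-body density matrix across the whole cloud, and we find its temperature dependence in a harmonic trap.

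---

Excitons in coupled quantum wells pass their in-plane momentum to the photons they emit, so the far field of a trapped cloud displays its momentum distribution. Keeling, Levitov and Littlewood [1] predicted that condensation concentrates this emission into a narrow, strongly temperature dependent peak. They also proposed that the nodes of the profile form a copy of the vortex pattern, turned through a right angle. They proved this for a polynomial multiplied by a Gaussian at zero temperature, a case also known in optics and in rotating gases [4]. For phase vortices in a Thomas-Fermi cloud they conjectured it on the basis of examples. Experiments on excitons [2] and polaritons [3] have since relied on real-space interferometry to detect phase singularities.

Recovering vortices from the far field alone is a phase retrieval problem. Uniqueness in two dimensions is known under additional hypotheses on a coherent field [6], and fails in general [7]. For condensates, Ziv *et al.* [5] reconstructed vortex arrays numerically from a modified time-of-flight measurement, and conjectured that the ordinary measurement is ambiguous for some arrays.

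In this work we disprove the node conjecture and replace it by an exact imaging relation. The relation holds for arbitrary vortex arrangements and at nonzero temperature. Several ingredients are borrowed. Aperture edges serve as holographic references in X-ray optics [8], and diffraction by a centred vortex in a circular aperture has been solved [9]. Power-law tails and pair interference are familiar from vortex spectra [10]. A uniform background is known to split a multiple optical zero into simple ones [11]. The results we believe to be new are the node law (5), the fringe law (14) for a partially coherent cloud, its inversion (17), the uniqueness statement following Eq. (19), and the temperature law (23).

We set $\hbar=k_B=1$ and write $\mathbf k=k\mathbf n$, with $\mathbf n=(\cos\alpha,\sin\alpha)$. Here $k=k_0\sin\theta$ for a photon of wavenumber $k_0$ emitted at an angle $\theta$ to the normal. Apart from a known angular factor [1], the PL intensity is

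$$
N(\mathbf k)=\iint \psi_0(\mathbf r)\,\psi_0^*(\mathbf r')\,g(\mathbf r,\mathbf r')\,e^{-i\mathbf k\cdot(\mathbf r-\mathbf r')}\,d^2r\,d^2r' . \tag{1}
$$

The emitting region is the disc $r<R$. In it, with $z=x+iy$, we take

$$
\psi_0=\Big(1-\frac{r^2}{R^2}\Big)^{\nu}\Psi(\mathbf r),\qquad
\Psi=f(\mathbf r)\prod_{j=1}^n e^{iq_j\arg(z-z_j)} . \tag{2}
$$

The vortices sit at fixed, distinct interior points $\mathbf r_j$. They have nonzero integer charges $q_j$, with sum $Q$. The function $f$ is smooth and has no zeros on the closed disc. It may be complex, so any smooth phase texture is allowed. The density is $\rho=|\psi_0|^2$, and $0\le\nu\le\frac12$.

The states of Ref. [1] have $\nu=\frac12$, $f=\sqrt{\rho_0}$ and $q_j=1$. The case $\nu=0$ describes a hard wall, or a circular iris selecting part of a larger cloud of any shape.

Fluctuations enter through $g$, which equals 1 in their absence. We assume that $g$ is bounded and symmetric, and that it is smooth and positive on the closed disc for $\mathbf r\ne\mathbf r'$. We verify below that thermal phase fluctuations in a harmonic trap satisfy these conditions at every temperature.

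We begin with the nodes for $g=1$, where $N=|\hat\psi|^2$ and $\hat\psi(\mathbf k)=\int\psi_0e^{-i\mathbf k\cdot\mathbf r}d^2r$. Put $R=1$ and consider $n\ge3$ unit vortices at $z_j=\epsilon Z_j$. Write $\psi_0=a(r)S(z)$, where $a>0$ is a radial amplitude and $S=\prod_j(z-z_j)/|z-z_j|$. Then the following holds.

*For almost every shape $\{Z_j\}$ and small $\epsilon$, a fixed neighbourhood of $\mathbf k=0$ contains exactly $n$ nodes. As $\epsilon\to0$ they approach a regular $n$-gon, of radius proportional to $\epsilon^{2/n}$.*

To see this, let $\kappa=k_x+ik_y$ and expand, uniformly in $\epsilon$,

$$
\hat\psi=\sum_{l+m\le n}\frac{(-i/2)^{l+m}}{l!\,m!}M_{lm}\kappa^l\bar\kappa^m+O(k^{n+1}),\qquad
M_{lm}=2\pi\!\int_0^1\! a\,S_{l-m}\,r^{l+m+1}dr . \tag{3}
$$

Here $S_l(r)$ is the $l$th angular harmonic of $S$. Outside the cluster,

$$
S=(z/|z|)^n\prod_j(1-z_j/z)^{1/2}(1-\bar z_j/\bar z)^{-1/2}.
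$$

Lowering the harmonic by $d$ therefore costs at least $d$ powers of $\epsilon/r$, so $|S_{n-d}|\le C\min\{1,(\epsilon/r)^d\}$. With $d=n-l+m$, this gives

$$
M_{lm}=O\big(\epsilon^{\min(d,\;l+m+2)}\ln\epsilon^{-1}\big). \tag{4}
$$

Now put $\kappa=\epsilon^{2/n}u$. Every term of (3) other than $(l,m)=(0,0)$ and $(n,0)$ has $d\ge1$ and $l+m\ge\max(1,n-d)$. Both $2(l+m)/n+d\ge2+d(1-2/n)$ and $2(l+m)/n+l+m+2$ then exceed 2, so such a term is $o(\epsilon^2)$.

The two remaining moments follow by dominated convergence, using $S_0=O(\epsilon^n/r^n)$. We obtain

$$
\epsilon^{-2}\hat\psi\;\to\; a(0)\,W+\frac{2\pi}{n!}\Big(\frac{-iu}{2}\Big)^{n}\int_0^1 a\,r^{n+1}dr, \tag{5}
$$

$$
W=\lim_{L\to\infty}\int_{|z|<L}\prod_j\frac{z-Z_j}{|z-Z_j|}\,d^2z . \tag{6}
$$

The convergence in (5) includes first derivatives and is uniform for bounded $u$. If $W\neq0$, the limit has $n$ simple zeros on a regular polygon, and each gives one node. The same estimates show that the $\kappa^n$ term dominates for $C\epsilon^{2/n}<k<c$, with $C$ large and $c$ small, so there are no others.

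It remains to show that $W\ne0$ almost everywhere. Place $n-1$ vortices at 0 and one at 1. Using $(z-1)/|z-1|=2\partial_{\bar z}|z-1|$ and integrating by parts, in polar coordinates $(r,\vartheta)$,

$$
W=(n-1)\int_0^\infty\! dr\int_0^{2\pi}\! d\vartheta\;|re^{i\vartheta}-1|\,\cos n\vartheta .
$$

The boundary term is $O(L^{2-n})$ and vanishes in the limit. Now $|re^{i\vartheta}-1|\propto\sqrt{1-b\cos\vartheta}$ with $0<b\le1$. Every nonconstant Taylor coefficient of $\sqrt{1-x}$ is negative, and powers of $\cos\vartheta$ have nonnegative Fourier coefficients. Hence $W<0$. By continuity, $W\neq0$ for nearby shapes with distinct points.

Moreover, $W$ is real-analytic on the connected set of shapes with distinct points. Indeed, a small displacement $\delta_j$ of the vortices is undone by the substitution $z\to z+\sum_j\delta_j\chi_j(z)$, where the $\chi_j$ are disjoint smooth cutoffs equal to 1 near $Z_j$. The singularities then stay fixed, and both the integrand and the series for its tail are analytic in the real and imaginary parts of the $\delta_j$. The zeros of $W$ therefore have measure zero, which proves the statement.

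To leading order, the nodes thus retain a single complex number out of $n$ positions. A cluster with $n-1$ vortices huddled together and one standing apart still gives a regular polygon. The hexagonal arrays of 7 and 19 vortices examined in Ref. [1] are exceptional. A rotation through $\pi/3$ leaves them unchanged but multiplies $W$ by $e^{in\pi/3}\ne1$, so that $W=0$.

We now restore $R$ and turn to wide angles, for a general state (2). Here the emission comes from $n+2$ sources $s$: the vortices, and the two rim points $\mathbf r_\pm=\pm R\mathbf n$. For any function $F$ that is smooth on the closed disc,

$$
\int\psi_0F\,e^{-i\mathbf k\cdot\mathbf r}d^2r\;\sim\;\sum_s \frac{e^{-i\mathbf k\cdot\mathbf r_s}}{k^{\mu_s}}\Big[A_sF+k^{-1}D_{s1}F+k^{-2}D_{s2}F+\dots\Big]_{\mathbf r_s}, \tag{7}
$$

where the $D_{sm}$ are differential operators. The sign $\sim$ means that, for any $M$, a finite number of terms leaves an error $O(k^{-M})$. This error is uniform in $\alpha$ and is controlled by finitely many derivatives of $F$. The exponents and amplitudes are

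$$
\begin{aligned}
\mu_j&=2, & A_j&=2\pi|q_j|(-i)^{|q_j|}e^{iq_j\alpha}c_j,\\
\mu_\pm&=\nu+\tfrac32, & A_\pm&=C_\nu e^{\pm i\sigma}\,\Psi(\pm R\mathbf n).
\end{aligned}\tag{8}
$$

Here $c_j$ is the value of $\psi_0e^{-iq_j\arg(z-z_j)}$ at $z_j$, so that $|c_j|^2=\rho(\mathbf r_j)$. The constants are $C_\nu=\sqrt{2\pi R}\,(2/R)^\nu\,\Gamma(\nu+1)$ and $\sigma=\frac\pi2(\nu+\frac32)$.

To derive (7), isolate each vortex with a smooth cutoff $\chi_j$. Near a vortex the integrand is $e^{iq\vartheta}$ times a smooth function, which we expand in a Taylor series. A remainder of order $M$ has bounded $M$th derivatives and contributes $O(k^{-M})$.

For $k\neq0$, the distributional transform of $e^{iq\vartheta}$ is

$$
2\pi(-i)^{|q|}e^{iq\alpha}\int_0^\infty J_{|q|}(kr)\,r\,dr=2\pi|q|(-i)^{|q|}e^{iq\alpha}k^{-2}.
$$

Each further power of the coordinates differentiates this once with respect to $\mathbf k$. Inserting the cutoff changes these transforms by less than any power of $1/k$, because the part removed is smooth and its high derivatives are integrable. This gives the vortex terms.

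What is left is $(1-r^2/R^2)^\nu H$, where $H=\Psi F(1-\sum_j\chi_j)$ is smooth. Use coordinates $p$ along $\mathbf n$ and $t$ across it, and let $h=\sqrt{R^2-p^2}$. The integral over $t$ is

$$
P(p)=R^{-2\nu}h^{2\nu+1}\int_{-1}^1(1-v^2)^\nu H(p,hv)\,dv . \tag{9}
$$

The last integral is even in $h$, and hence is a smooth function of $p$ on $[-R,R]$. The Fourier transform of such a $P$ is given asymptotically by its two endpoints [12]. At $p=R$, each power $\tau^b$ of $\tau=R-p$ contributes $\Gamma(b+1)(i/k)^{b+1}e^{-ikR}$. The other endpoint follows by reflection.

We will need two orders. The mean of $v^2$ with weight $(1-v^2)^\nu$ is $1/(2\nu+3)$, and $h^2=2R\tau-\tau^2$. Thus

$$
P=\frac{\sqrt\pi\,\Gamma(\nu+1)}{R^{2\nu}\,\Gamma(\nu+\frac32)}(2R\tau)^{\nu+\frac12}\Big[H+\frac{\tau\,\mathcal DH}{\nu+\frac32}+\dots\Big]_{\mathbf r_+},
$$

$$
\mathcal D=\frac R2\,\partial_t^2-\Big(\nu+\frac32\Big)\partial_r-\frac{(2\nu+1)(2\nu+3)}{8R}, \tag{10}
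$$

where $\partial_r$ is the outward normal derivative. This establishes (7) and (8), with $D_{\pm1}F=\pm iC_\nu e^{\pm i\sigma}\mathcal D(\Psi F)$. For a vortex-free Thomas-Fermi cloud the two orders give $2\pi\sqrt{\rho_0}\,k^{-2}[\sin(kR)/kR-\cos kR]$, which is the exact transform.

A first consequence is that *one off-centre vortex produces infinitely many nodes*. Put a unit vortex at $(x_1,0)$ in a Thomas-Fermi cloud, with $0<x_1<R$, and let $\tan\beta=x_1/R$. For bounded $k_x$ and $k_y\to\infty$, Eq. (7) reads

$$
\frac{k^2\hat\psi}{2\pi\sqrt{\rho_0}}=\sqrt{1-x_1^2/R^2}\;e^{-ik_xx_1}-\sin(k_yR-\beta)+O(k^{-1}). \tag{11}
$$

The leading expression has zeros on the line $k_x=0$, repeated periodically in $k_y$. Each has a nonzero Jacobian, and hence a winding number $\pm1$ that the error term cannot remove.

Next we include temperature. Consider a harmonic trap of frequency $\omega_0$, with exciton mass $m_{\rm ex}$ and interaction constant $\lambda$. The phase modes are the eigenfunctions of $-\frac12\omega_0^2\nabla\cdot(R^2-r^2)\nabla$ [13]. They are the orthonormal Zernike polynomials $u_{ml}$, of degree $2m+|l|$ and angular momentum $l$, with

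$$
\omega_{ml}^2=\omega_0^2\big[(2m+1)|l|+2m(m+1)\big].
$$

On the rim, $|u_{ml}|^2=(2m+|l|+1)/\pi R^2$. Following Ref. [1], we keep the thermal phase fluctuations in the harmonic approximation. Then

$$
g=e^{G(\mathbf r,\mathbf r')-\frac12G(\mathbf r,\mathbf r)-\frac12G(\mathbf r',\mathbf r')},\qquad
G=\sum_{(m,l)\ne(0,0)}\frac{\lambda}{\omega_{ml}}\,\frac{u_{ml}(\mathbf r)u^*_{ml}(\mathbf r')}{e^{\omega_{ml}/T}-1}. \tag{12}
$$

Derivatives of $u_{ml}$ grow at most as a power of the degree, while $\omega_{ml}\ge\omega_0\sqrt{2m+|l|}$. Hence $G$ is smooth up to the rim, and $g$ satisfies our assumptions. If an iris is used, $G$ is that of the whole cloud, restricted to the opening.

In this model *there are no nodes at any $T>0$*. Let $\chi=\psi_0e^{-G(\mathbf r,\mathbf r)/2}e^{-i\mathbf k\cdot\mathbf r}$, and expand $e^{G(\mathbf r,\mathbf r')}$ in powers of $G$. Every power of a positive semidefinite kernel is positive semidefinite, so

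$$
N(\mathbf k)\ge\Big|\int\chi\Big|^2+\sum_{(m,l)\ne(0,0)}\frac{\lambda}{\omega_{ml}(e^{\omega_{ml}/T}-1)}\Big|\int\chi\,u_{ml}\Big|^2>0 . \tag{13}
$$

The last inequality holds because the modes, together with the constant, form a complete set. The first term is the coherent-density approximation of Ref. [1], which is therefore a lower bound on the profile.

Unlike the nodes, the interference between the sources survives. Choose $\delta>0$ smaller than all distances between sources. For every $g$ allowed above,

$$
N(\mathbf k)\sim B(\mathbf k)+\sum_{s\ne s'}\frac{e^{-i\mathbf k\cdot(\mathbf r_s-\mathbf r_{s'})}}{k^{\mu_s+\mu_{s'}}}\Big[A_sA_{s'}^*\,g(\mathbf r_s,\mathbf r_{s'})+\frac{b_{ss'}(\alpha)}{k}+\dots\Big]. \tag{14}
$$

*As a function of $k$, the background $B(k\mathbf n)$ contains only frequencies $|p|\le\delta$.*

For the proof, split $g$ smoothly into two parts. The first is supported in $|\mathbf r-\mathbf r'|\le\delta$ and defines $B$. It has the stated property because $|\mathbf n\cdot(\mathbf r-\mathbf r')|\le\delta$ on its support. The second vanishes near the diagonal and is smooth everywhere. Apply (7) to it in $\mathbf r$. The remainder is uniform in $\mathbf r'$ and the coefficients are smooth in $\mathbf r'$, so we may then apply the conjugate of (7) in $\mathbf r'$. Terms with $s=s'$ vanish, and (14) follows.

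Individual fringes can now be separated. Take a smooth window $w\ge0$, supported in $(\frac12,1)$ and with unit integral, and define

$$
\mathcal F_\mu(p,\alpha)=\frac1K\int k^\mu N(k\mathbf n)\,e^{ikp}\,w(k/K)\,dk . \tag{15}
$$

A term $k^{-\mu'}e^{-ikp'}$ in $N$ contributes

$$
K^{\mu-\mu'}\!\int v^{\mu-\mu'}w(v)\,e^{iK(p-p')v}dv=O\Big(\frac{K^{\mu-\mu'}}{(1+K|p-p'|)^{M}}\Big) \tag{16}
$$

for every $M$. In particular, for $p>\delta$ the background is suppressed faster than any power of $K$.

To form an image at a point $\mathbf x$ of the open disc, we follow the frequency at which a vortex there would beat against the rim:

$$
\Lambda_K(\mathbf x,\alpha)=\mathcal F_{\nu+7/2}(R-\mathbf x\cdot\mathbf n,\alpha),\qquad
I_K(\mathbf x)=\int_0^{2\pi}|\Lambda_K|^2\,\frac{d\alpha}{2\pi}. \tag{17}
$$

Let $A_{\mathbf x}$ and $q_{\mathbf x}$ denote $A_j$ and $q_j$ if $\mathbf x=\mathbf r_j$, and zero otherwise.

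*As $K\to\infty$, for all but finitely many $\alpha$, the amplitude $\Lambda_K$ tends to*

$$
\Lambda(\mathbf x,\alpha)=A_+A_{\mathbf x}^*\,g(R\mathbf n,\mathbf x)+A_{-\mathbf x}A_-^*\,g(-\mathbf x,-R\mathbf n), \tag{18}
$$

*and $I_K(\mathbf x)=\int|\Lambda|^2d\alpha/2\pi+O(K^{-1/2})$. The limiting image is thus dark everywhere except at the points $\pm\mathbf r_j$.*

To check this, take $\delta<R-|\mathbf x|$. The background, the rim–rim fringes and the vortex–rim fringes of negative frequency then stay a finite distance from $p=R-\mathbf x\cdot\mathbf n$, and are negligible. For the remaining pairs, the detuning $p-p'$ is

$$
(\mathbf r_j-\mathbf x)\cdot\mathbf n\ \text{ for }(+,j),\qquad
-(\mathbf r_j+\mathbf x)\cdot\mathbf n\ \text{ for }(j,-),\qquad
R-(\mathbf x+\mathbf r_i-\mathbf r_j)\cdot\mathbf n\ \text{ for }(i,j).
$$

The prefactor in (16) is 1 for the first two, and $K^{\nu-1/2}\le1$ for the third. The detuning vanishes identically only for the terms kept in (18). Otherwise it has at most two zeros in $\alpha$, of order at most two, and the angular integral of the bound (16) is $O(K^{-1/2})$. Higher terms of (14) add $O(1/K)$. This proves the claim.

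Putting $\mathbf x=\mathbf r_j+\mathbf y/K$ multiplies (18) by $\int w(v)e^{-iv\,\mathbf y\cdot\mathbf n}dv$. Each vortex therefore appears as a spot with width of order $1/K$.

The spots are indeed bright. As $\alpha$ increases by $2\pi$, both $A_\pm$ wind $Q$ times about zero. When present, the two terms of (18) have no zeros, and they wind $Q-q_{\mathbf x}$ and $q_{-\mathbf x}-Q$ times respectively. They can cancel for all $\alpha$ only if both are present and $q_{\mathbf x}+q_{-\mathbf x}=2Q$. This never happens for two or more vortices of the same sign.

The winding also distinguishes a vortex from its ghost at the opposite point. Take $n\ge2$ vortices of charge $+1$, as in Ref. [1].

- If $\mathbf x$ is occupied and $-\mathbf x$ is empty, $\Lambda$ winds $n-1$ times at $\mathbf x$ and $1-n$ times at $-\mathbf x$.
- If both are occupied, and $\rho$ and $g$ are inversion symmetric, the two terms of (18) have equal modulus. Their ratio winds $2n-2$ times, so $\Lambda$ vanishes at some angle.

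Hence, whenever the cloud is inversion symmetric or contains no antipodal pair of vortices, *a bright point $\mathbf x\neq0$ is a ghost exactly when $\Lambda(\mathbf x,\cdot)$ has no zeros and winds negatively. All other bright points are the vortices.* The procedure uses only $R$ and $\nu$. It requires no knowledge of the density, the smooth phase texture or the temperature.

To treat arbitrary charges with no exceptions, we use the fastest fringe, $p=2R$, which is separated from all the others. Define $U=\Psi(\mathbf r)\Psi^*(\mathbf r')g(\mathbf r,\mathbf r')$, and let $\mathcal D'$ be the operator (10) acting on $\mathbf r'$. Equations (7), (14) and (16) give

$$
\mathcal F_{2\nu+3}(2R,\alpha)=a_0+\frac{a_1}{K}\int\frac{w(v)}{v}\,dv+O(K^{-2}),
$$

$$
a_0=C_\nu^2e^{2i\sigma}U,\qquad a_1=iC_\nu^2e^{2i\sigma}(\mathcal D+\mathcal D')U, \tag{19}
$$

evaluated at $\mathbf r=-\mathbf r'=R\mathbf n$. These two coefficients yield the following uniqueness statement.

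*Fix $\nu$, a positive $f$, and $g$. Suppose that two vortex configurations, of any sizes and charges, give the same $N(\mathbf k)$ on an open set of emission directions. Then they are identical, or they are twins, related by $(\mathbf r_j,q_j)\to(-\mathbf r_j,-q_j)$.*

Since (1) is an integral over a bounded region, $N$ is analytic in $\mathbf k$. The two profiles therefore agree everywhere, and so do $a_0$ and $a_1$. Let $\Phi(\alpha)$ be the phase of $\Psi(R\mathbf n)$. The phase of $a_0$ determines $\Phi'(\alpha)-\Phi'(\alpha+\pi)$. Because $\mathcal D$ has real coefficients, we also have

$$
\operatorname{Im}\frac{a_1}{a_0}=\frac{(\mathcal D+\mathcal D')|U|}{|U|}-\frac{\Phi'(\alpha)^2+\Phi'(\alpha+\pi)^2}{2R}. \tag{20}
$$

The first term does not depend on the vortices. We thus know a difference and a sum of squares, and these fix $[\Phi'(\alpha)+\Phi'(\alpha+\pi)]^2$. The quantity in brackets is real-analytic, so it is determined up to one overall sign. Consequently $\Phi'(\alpha)$ is known up to the replacement $\Phi'(\alpha)\to-\Phi'(\alpha+\pi)$, which is the twin transformation. Finally,

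$$
\Phi'(\alpha)=Q+\operatorname{Re}\sum_{m\ge1}R^{-m}e^{-im\alpha}\sum_jq_jz_j^m . \tag{21}
$$

Its Fourier coefficients give the expansion at infinity of the rational function $\sum_jq_j/(z-z_j)$. The poles and residues of this function are the positions and charges. This completes the proof.

The statement cannot be improved. In an inversion-symmetric cloud, the substitution $(\mathbf r,\mathbf r')\to(-\mathbf r',-\mathbf r)$ in (1) shows that twins do have identical profiles. For vortices with a known common sense of rotation, the twin is excluded. The one-to-one correspondence sought in Ref. [1] then holds exactly, at every temperature, for the profile in place of its nodes.

The fastest fringe also gives a direct test of condensation. With an iris, Eq. (19) reads

$$
a_0=-2\pi iR\,\langle\psi^\dagger(-R\mathbf n)\,\psi(R\mathbf n)\rangle .
$$

The derivation of (14) used neither the reality nor the positivity of $g$. This relation therefore holds for any bounded one-body density matrix that is smooth off the diagonal. A forward peak appears once the coherence length exceeds the optical wavelength [1], whereas $a_0$ measures the coherence across the full diameter.

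For the natural edge of a harmonic trap, $|a_0|=\pi^2\rho_0\,g(R\mathbf n,-R\mathbf n)$, and we can find its temperature dependence. Only the odd modes in (12) contribute:

$$
-\ln g(R\mathbf n,-R\mathbf n)=\frac{2\lambda}{\pi R^2}\sum_{m\ge0}\;\sum_{l\ \mathrm{odd}}\frac{2m+|l|+1}{\omega_{ml}\,(e^{\omega_{ml}/T}-1)} . \tag{22}
$$

For $T/\omega_0\to\infty$ at fixed $m$, the inner sum becomes an integral over $y=\omega_{ml}/T$, equal to

$$
\frac{2T^3}{(2m+1)^2\omega_0^4}\int_0^\infty\frac{y^2\,dy}{e^y-1}=\frac{4\zeta(3)\,T^3}{(2m+1)^2\omega_0^4}.
$$

The limit may be taken under the sum over $m$. Indeed, $2m+|l|+1\le2\omega_{ml}^2/[(2m+1)\omega_0^2]$ for $l\neq0$, and $y/(e^y-1)$ is decreasing. Comparison with an integral then bounds the inner sum by a fixed multiple of the same expression. Using $\sum_m(2m+1)^{-2}=\pi^2/8$ and $\lambda\rho_0=\frac12m_{\rm ex}\omega_0^2R^2$, we find

$$
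-\ln g(R\mathbf n,-R\mathbf n)=\Big(\frac{T}{T_e}\Big)^3[1+o(1)],\qquad
T_e^3=\frac{2\rho_0\,\omega_0^2}{\pi\zeta(3)\,m_{\rm ex}} . \tag{23}
$$

This law governs the damping of the oscillations in the Thomas-Fermi momentum profile of Ref. [1].

With the trap parameters of Ref. [1] and $10^4$ excitons, $R\approx17\,\mu$m, the healing length is $\xi\approx35$ nm, and $T_e$ is of order 10 mK. The natural edge is thus a weak reference at ordinary experimental temperatures, and an iris inside the cloud is preferable. Only bulk values of $g$ then enter (18). By the estimate of Ref. [1], these remain of order one up to the temperature at which the forward peak itself fades.

Finite vortex cores set an upper limit on $K$. Suppose that each core multiplies $\psi_0$ by a factor differing from 1 by at most $C\xi^2/(\xi^2+|\mathbf r-\mathbf r_j|^2)$. The change in $\psi_0$ then has $L^1$ norm $\Delta=O(\xi^2\ln(R/\xi))$. For the kernel (12), which is positive semidefinite and at most 1, $\sqrt N$ is a seminorm of $\psi_0$ bounded by its $L^1$ norm. It therefore changes by at most $\Delta$. Since this kernel is smooth, (7) gives $\sqrt N=O(k^{-\nu-3/2})$. Hence $\Lambda_K$ changes by $O(K^2\xi^2\ln(R/\xi))$, as long as that quantity is small.

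At the other end, $1/K$ must be small compared with the distances between sources, and (20) indicates that $KR\gg Q^2$ is also needed. Since $k_0R$ is about $10^2$ and $R/\xi$ is about 500, these estimates leave a range of $K$ inside the light cone for a few well separated vortices. We have not treated vortex motion during the exposure, detector noise, or the rounding of the natural edge. The uniqueness statement concerns exact data.

In summary, the nodes of the PL profile do not in general reproduce the arrangement of phase vortices, and they disappear at any nonzero temperature. The information is carried by the fringes in the wings of the profile. These form a hologram, with the rim as reference, from which the vortices can be recovered by an explicit filter. For a given trap and temperature the profile fixes every position and charge up to the twin, and its fastest fringe measures phase coherence across the whole cloud.
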